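# The complexity of randomly permuted proximal coordinate descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** On smooth unconstrained strongly convex problems, coordinate descent with a fresh random permutation in each epoch was recently shown to be as fast as sampling with replacement. We show that this fails once box constraints are present. Consider objectives $h(Ax)+\sum_i\psi_i(x_i)$ with $n$ blocks and coordinate condition number $\kappa$. The worst-case number of permuted epochs needed to halve the expected error is $\Theta(\kappa+(n\kappa)^{1/3})$, whereas $O(\kappa)$ epochs suffice with replacement. When $h$ is quadratic, we prove that the extra term disappears for arbitrary convex $\psi_i$. This gives the with-replacement rates for permuted Lasso and SVM solvers and for SDCA-Perm.

## 1. Problem and results

Let $n\ge2$ and consider
$$\min_x\ F(x)=f(x)+\psi(x),\qquad \psi(x)=\sum_{i=1}^n\psi_i(x_i),\qquad x_i\in\mathbb R^{d_i}.$$
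Here $f$ is convex and differentiable, each $\psi_i$ is proper, closed and convex, and the solution set $X^*$ is nonempty. Write $\Delta(x)=F(x)-\min F$. Let $U_i$ be the embedding of block $i$, and let $|\cdot|$ be the Euclidean norm.

We rescale the blocks so that their smoothness constants are 1, and consider three successively smaller classes. Linear terms can be absorbed in $\psi$.

- **(C)** $f(x+U_id)\le f(x)+\langle\nabla_if(x),d\rangle+\frac12|d|^2$ for all $x,i,d$.
- **(M)** $f(x)=h(Ax)$, where $h$ is convex with 1-Lipschitz gradient, $A=[A_1\cdots A_n]$ and $\|A_i\|\le1$. An example is $\ell_1$-regularized logistic regression.
- **(Q)** As in (M), with $h=\frac12|\cdot|^2$. Examples are the Lasso, nonnegative least squares and the box-constrained SVM dual.

The growth condition with parameter $\kappa\ge1$ is
$$\operatorname{dist}(x,X^*)^2\le2\kappa\,\Delta(x).\tag{G}$$
It holds whenever $F$ is $1/\kappa$-strongly convex.

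An update of block $i$ is $x_i\leftarrow\operatorname{prox}_{\psi_i}(x_i-\nabla_if(x))$, and an epoch is $n$ updates. **RCD** draws the indices independently and uniformly. **RPCD** follows an independent uniform permutation in each epoch.

Let $\Delta_k$ be the expected error after $k$ epochs, starting in $\operatorname{dom}F$. The *halving time* is the least $k$ with $\Delta_k\le\Delta_0/2$.

### Best previous results

RCD needs $O(\kappa\log(1/\varepsilon))$ epochs for relative error $\varepsilon$, with or without $\psi$ [3, 4]. The cyclic order can be of order $n^2$ times slower [5].

For RPCD with $\psi=0$, special quadratics were analyzed in [7, 8]. Sun, Luo and Ye [6] proved an $O(n\kappa\log(1/\varepsilon))$ bound for the expected iterate on quadratics, and conjectured that RPCD matches RCD. Li and Sun [9] recently proved this for all smooth unconstrained strongly convex problems.

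For nonsmooth $\psi$, the best general RPCD bounds I know are those valid for every order [10, 11]. For scalar blocks and strongly convex $\psi$, Li, Zhao, Arora, Liu and Hong [10] obtain:

- $O(\kappa nL\log(1/\varepsilon))$ epochs for general $f$;
- $O(\kappa L^2\log^2 n\,\log(1/\varepsilon))$ epochs for quadratic $f$.

Here $L$ is the Lipschitz constant of $\nabla f$, which can equal $n$. This leaves a gap of order $n^2$ to RCD.

### New results

Below, $c>0$ is an absolute constant.

**Theorem 1 (lower bound).** For every $n\ge2$ and $\kappa\ge1$, there is a $1/\kappa$-strongly convex instance in (M) on which RPCD has halving time at least
$$c\big(\kappa+(n\kappa)^{1/3}\big).$$
The blocks are scalar, $A$ has four rows, and each $\psi_i$ is a quadratic restricted to an interval. For $\kappa=1$, the bound also holds with exact coordinate minimization.

**Theorem 2 (upper bound).** Assume (G). Under (M), RPCD satisfies
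$$\Delta_k\le\Big(1-\frac{c}{\kappa+(n\kappa)^{1/3}}\Big)^k\Delta_0.$$
Under (C), the same holds with denominator $\kappa n^{1/5}+(n\kappa)^{1/3}$.

**Theorem 3 (quadratic coupling).** Assume (Q). Under (G), RPCD satisfies
$$\Delta_k\le2\Big(1-\frac1{5184\,\kappa}\Big)^k\Delta_0.$$
Without (G), $\Delta_k\le2592\max\{R_0^2,2\Delta_0\}/k$, where $R_0$ is the supremum of $\operatorname{dist}(\cdot,X^*)$ over the initial sublevel set.

Thus the worst-case halving time on (M) is $\Theta(\kappa+(n\kappa)^{1/3})$. It has the order of the RCD bound exactly when $\kappa=\Omega(\sqrt n)$. At $\kappa=1$, RCD needs at most three epochs, while RPCD can need $\Omega(n^{1/3})$. In particular, the theorem of [9] does not extend to box constraints.

**Scope.** The lower bound concerns halving the error, and I do not claim that it carries a factor $\log(1/\varepsilon)$. On the larger class (C), the bounds match for $\kappa\le n^{1/5}$, and a gap of at most $n^{1/5}$ remains otherwise. The constants are not optimized.

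**Method.** The upper bounds share some ingredients with the approach of Latafat, Themelis and Patrinos [1], who treat the complementary problem with separable smooth part and nonseparable nonsmooth part. They measure progress by the forward-backward envelope [2], prove blockwise inequalities that hold *surely*, and use the sampling law only afterwards. Here sure descent lets us examine an epoch at one well-chosen early step. For Theorem 3, an envelope gap also enters the Lyapunov function.

## 2. Block envelope gaps

Fix the starting point $x\in\operatorname{dom}F$ of an epoch. For any vector $g$, define
$$e_i(g)=\max_y\Big\{\psi_i(x_i)-\psi_i(y)-\langle g_i,y-x_i\rangle-\tfrac12|y-x_i|^2\Big\}\ge0,\qquad \Gamma_x(g)=\sum_ie_i(g).$$
Then $F(x)-\Gamma_x(\nabla f(x))$ is the forward-backward envelope at $x$. We keep $x$ fixed and let $g$ vary.

Let $i_1,\dots,i_n$ be the random order and $x^0=x,x^1,\dots,x^n$ the iterates. Let $\delta^t$ be the change in block $i_t$. Put
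$$g^t=\nabla f(x^t),\qquad a_t=\mathbb E\,e_{i_{t+1}}(g^t),\qquad D=F(x)-\mathbb EF(x^n),$$
$$B(y,z)=f(y)-f(z)-\langle\nabla f(z),y-z\rangle.$$
Let $x^*$ be the minimizer nearest to $x$. Put $v=x^*-x$, $R=|v|$, $\Delta=\Delta(x)$ and $c_i=\psi_i(x_i)-\psi_i(x_i^*)$.

**Lemma 4.** Assume (C).

(a) Surely, $F(x^{t-1})-F(x^t)\ge e_{i_t}(g^{t-1})\ge\frac12|\delta^t|^2$. Hence $\sum_ta_t\le D$ and $\mathbb E\sum_t|\delta^t|^2\le2D$.

(b) Surely, for every $g$ and $s<t$,
$$f(x^t)-f(x^s)-\langle g,x^t-x^s\rangle\le\sum_{r=s+1}^te_{i_r}(g).$$
In particular, $\mathbb EB(x^t,x^s)\le(t-s)a_s$.

(c) For all $g,z$ and $\theta\in[0,1]$,
$$e_i(g)\ge\theta\big(c_i-\langle g_i,v_i\rangle\big)-\tfrac{\theta^2}2|v_i|^2,\qquad \sum_ic_i-\langle\nabla f(z),v\rangle\ge\Delta-B(x,z).$$

*Proof.* (a) Block $i_t$ is untouched before step $t$, so its new value is the maximizer defining $e_{i_t}(g^{t-1})$. The first inequality is then (C). The second holds because the maximand is 1-strongly concave and vanishes at $x_{i_t}$.

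(b) Insert $y=x_{i_r}+\delta^r$ in the definition of $e_{i_r}(g)$ and sum over $r$. Then use (a) in the form
$$\psi(x^s)-\psi(x^t)-\tfrac12\sum_{r=s+1}^t|\delta^r|^2\ge f(x^t)-f(x^s).$$
For the last claim, take $g=g^s$. Given $i_1,\dots,i_s$, all later indices have the same law.

(c) For the first inequality, take $y=x_i+\theta v_i$ and use convexity of $\psi_i$. The second follows from
$$f(x^*)\ge f(z)+\langle\nabla f(z),x^*-z\rangle=f(x)-B(x,z)+\langle\nabla f(z),v\rangle.\qquad\blacksquare$$

Under (G), part (c) with $z=x$ and $\theta=1/(2\kappa)$ gives $\Gamma_x(\nabla f(x))\ge\Delta/(4\kappa)$. This recovers the known RCD contraction factor $e^{-1/(4\kappa)}$ per epoch.

## 3. Proof of Theorem 2

Write $|d|_1=\sum_i|d_i|$. We use three standard inequalities:
$$\max_i|\nabla_if(y)-\nabla_if(z)|^2\le2B(y,z),\qquad B(y+d,y)\le\tfrac12|d|_1^2\qquad\text{under (C)},\tag{1}$$
$$|\nabla h(Ay)-\nabla h(Az)|^2\le2B(y,z)\qquad\text{under (M)}.\tag{2}$$
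The first follows by taking one block gradient step from $y$ on the nonnegative function $B(\cdot,z)$. The same argument applied to $h$ gives (2). The second inequality in (1) is Jensen's inequality for the points $y+|d|_1U_id_i/|d_i|$ with weights $|d_i|/|d|_1$.

**Step 1: choice of steps.** Let $T=2^J\le n/2$, with $J\ge 0$ to be fixed later. Set $s_0=0$. For $1\le j\le J$, let $s_j$ minimize $a_s$ over $2^{j-1}\le s<2^j$. These indices are deterministic, and $a_{s_j}\le D/2^{j-1}$.

Put $z^j=x^{s_j}$ and $t=s_J$. Lemma 4(b) gives
$$a_t\le2D/T,\qquad \mathbb EB(z^j,z^{j-1})\le(s_j-s_{j-1})a_{s_{j-1}}\le3D.\tag{3}$$

**Step 2: the divergence from the start.** Let $\beta=\mathbb EB(x,x^t)$. We have the identity
$$B(x,z^j)-B(x,z^{j-1})=\langle\nabla f(z^j)-\nabla f(z^{j-1}),z^j-x\rangle-B(z^j,z^{j-1}).$$
Also $\mathbb E|z^j-x|_1^2\le2^j\cdot2D$ by Lemma 4(a). Summing the identity and using (1), (3) and Cauchy–Schwarz gives
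$$\beta\le\sum_{j=1}^J\sqrt{6D}\,\sqrt{2^{j+1}D}\le12D\sqrt T.\tag{4}$$

**Step 3: the unvisited blocks.** Let $I_s$ be the set of blocks unvisited after $s$ steps, and define
$$\xi^s=\frac n{n-s}\sum_{i\in I_s}U_iv_i-v.$$
Then $\xi^0=0$, and
$$\xi^{s+1}-\xi^s=\frac n{n-s-1}\Big(\frac1{n-s}\sum_{i\in I_s}U_iv_i-U_{i_{s+1}}v_{i_{s+1}}\Big).$$
So $\xi^s$ is a martingale. For $s<t$ the prefactor is at most 2, which gives
$$\mathbb E|\xi^{s+1}-\xi^s|_1^2\le16R^2/n.\tag{5}$$

Let $\nu=\mathbb E\langle g^t,\xi^t\rangle$. Since $na_t=\mathbb E\big[\frac n{n-t}\sum_{i\in I_t}e_i(g^t)\big]$, Lemma 4(c) yields
$$na_t\ge\theta(\Delta-\beta-\nu)-\theta^2R^2/2.$$
Take $\theta=1/(4\kappa)$ and use $R^2\le2\kappa\Delta$. Then
$$\tfrac34\Delta\le\beta+\nu+8\kappa nD/T.\tag{6}$$

**Step 4: class (M).** Put $u^j=\nabla h(Az^j)$. By the martingale property,
$$\nu=\sum_{j=1}^J\mathbb E\langle u^j-u^{j-1},A\xi^{s_j}\rangle.$$
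Since $|Ad|\le|d|_1$, orthogonality of martingale increments and (5) give $\mathbb E|A\xi^{s_j}|^2\le16\cdot2^jR^2/n$. By (2) and (3),
$$\nu\le\sum_{j=1}^J\sqrt{6D}\cdot4R\sqrt{2^j/n}\le34\sqrt{\kappa\Delta D}\le\Delta/4+1156\,\kappa D.$$
Therefore (4) and (6) give
$$\Delta/2\le D\big(12\sqrt T+8\kappa n/T+1156\,\kappa\big).$$
Let $T$ be the largest power of two not exceeding $\min\{n/2,(n\kappa)^{2/3}\}$. Then $\Delta\le2400\,(\kappa+(n\kappa)^{1/3})\,D$. Applying this in each epoch proves the first claim.

**Step 5: class (C).** For $\lambda>0$, the martingale property, (1) and (5) give
$$\mathbb Ef(x+\lambda\xi^t)\le f(x)+8\lambda^2TR^2/n.$$
Convexity gives $f(x+\lambda\xi^t)\ge f(x)-B(x,x^t)+\lambda\langle g^t,\xi^t\rangle$. Taking $\lambda=n/(64\kappa T)$, we obtain $\nu\le64\kappa T\beta/n+\Delta/4$. Hence
$$\Delta/2\le D\big(12\sqrt T+8\kappa n/T+768\,\kappa T^{3/2}/n\big).$$
Let $T$ be the largest power of two not exceeding $\min\{n/2,n^{4/5},(n\kappa)^{2/3}\}$. The bracket is then $O(\kappa n^{1/5}+(n\kappa)^{1/3})$. ∎

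## 4. Proof of Theorem 3

Put $w^t=Ax^t$, and abbreviate $e_i(A^\top w)$ and $\Gamma_x(A^\top w)$ to $e_i(w)$ and $\Gamma_x(w)$. Now $B(y,z)=\frac12|Ay-Az|^2$. Define a regularized envelope gap and a Lyapunov function by
$$\Psi(x)=\min_w\big\{\Gamma_x(w)+4|w-Ax|^2\big\},\qquad V(x)=\Delta(x)+\Psi(x)/648.$$

Let $w^*=Ax^*$. Each $x_i^*$ minimizes $\psi_i+\langle A_i^\top w^*,\cdot\rangle$, so
$$0\le\Gamma_x(w^*)\le\psi(x)-\psi(x^*)+\langle w^*,w^0-w^*\rangle=\Delta-\tfrac12|w^0-w^*|^2.$$
It follows that $\Psi(x)\le8\Delta$, and thus $\Delta\le V(x)\le2\Delta$.

**Step 1: there is a deterministic $t\le n/8$ with**
$$na_t\le32D,\qquad \mathbb E\,\Gamma_x(w^t)\le34D.\tag{7}$$

If $n<8$, take $t=0$, since $\Gamma_x(w^0)=na_0\le8D$. Otherwise $\lfloor n/8\rfloor\ge n/16$, so some $1\le t\le n/8$ has $a_{t-1}+a_t\le32D/n$.

The unvisited blocks contribute $(n-t)a_t$ to $\mathbb E\Gamma_x(w^t)$. For the visited blocks we use a stability argument, in the spirit of analyses of SGD without replacement [13, 14].

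The function $e_i(w)$ is convex and nonnegative. Its gradient is
$$\nabla e_i(w)=-A_i\big(\operatorname{prox}_{\psi_i}(x_i-A_i^\top w)-x_i\big),$$
which is 1-Lipschitz. Hence $S_i=\mathrm{id}-\nabla e_i$ is nonexpansive, and $w^r=S_{i_r}(w^{r-1})$. Moreover $|\nabla e_i|^2\le2e_i$, so
$$e_i(w')\le2e_i(w)+|w'-w|^2.$$

For $r\le t$, let $\tilde w$ result from applying $S_{i_1},\dots,S_{i_t}$ to $w^0$ with $S_{i_r}$ omitted. By nonexpansiveness, $|w^t-\tilde w|\le|\delta^r|$. By exchangeability, $(\tilde w,i_r)$ has the law of $(w^{t-1},i_t)$. Therefore
$$\mathbb Ee_{i_r}(w^t)\le2a_{t-1}+\mathbb E|\delta^r|^2.$$
Summing gives $\mathbb E\Gamma_x(w^t)\le na_t+2ta_{t-1}+2D\le34D$.

**Step 2: the gap controls the early displacement.** Let $w$ attain $\Psi(x)$. Lemma 4(b) with $s=0$ and $g=A^\top w$ reads
$$\tfrac12|w^t-w|^2\le\tfrac12|w^0-w|^2+\sum_{r\le t}e_{i_r}(w).$$
The sum has mean $(t/n)\Gamma_x(w)\le\Gamma_x(w)/8$. Hence
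$$\beta:=\tfrac12\mathbb E|w^t-w^0|^2\le\mathbb E|w^t-w|^2+|w-w^0|^2\le2|w-w^0|^2+\tfrac14\Gamma_x(w)\le\tfrac12\Psi(x).\tag{8}$$

**Step 3: changing the base point.** We claim that surely, for every $w$,
$$\Gamma_{x^n}(w)\le2\Gamma_x(w)+\tfrac12|w-w^0|^2.\tag{9}$$
Put $\varphi_i=\psi_i+\langle A_i^\top w,\cdot\rangle$. For every $y$,
$$\varphi_i(x_i^n)-\varphi_i(y)-\tfrac12|y-x_i^n|^2\le\Big[\varphi_i(x_i^n)-\varphi_i(x_i)+\tfrac12|x_i^n-x_i|^2\Big]+\Big[\varphi_i(x_i)-\varphi_i(y)-\tfrac14|y-x_i|^2\Big].$$
The second bracket is at most $2e_i(w)$, as one sees by testing the definition of $e_i$ at $(x_i+y)/2$. By Lemma 4(a), the first brackets sum to at most
$$f(x)-f(x^n)+\langle w,w^n-w^0\rangle=\tfrac12|w^0-w|^2-\tfrac12|w^n-w|^2.$$
This proves (9).

**Step 4: the recursion.** Test the definition of $\Psi(x^n)$ at $w^t$. Lemma 4(b) gives $\mathbb E|w^n-w^t|^2\le2na_t$. With (7)–(9),
$$\mathbb E\Psi(x^n)\le68D+\beta+8na_t\le324D+\Psi(x)/2.$$
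Consequently,
$$\mathbb EV(x^n)\le V(x)-D/2-\Psi(x)/1296.$$

Next, sum Lemma 4(c) over all blocks, with $g=g^t$ and $z=x^t$. By (7), this gives $34D\ge\theta(\Delta-\beta)-\theta^2R^2/2$. By (8), we get $\theta V(x)-\theta^2R^2/2\le34D+\Psi(x)$. Therefore, for all $\theta\in[0,1]$,
$$\mathbb EV(x^n)\le V(x)-\frac{\theta V(x)-\theta^2R^2/2}{1296}.\tag{10}$$

Under (G) we have $R^2\le2\kappa V(x)$, and $\theta=1/(2\kappa)$ gives the linear rate.

For the second claim, let $V_k$ be the expectation of $V$ after $k$ epochs, and let $\Lambda=\max\{R_0^2,2\Delta_0\}$. By (10) with $\theta=0$, we have $V_k\le V_0\le\Lambda$. Taking $\theta=V_k/\Lambda$ gives $V_{k+1}\le V_k-V_k^2/(2592\Lambda)$. Hence $\Delta_k\le V_k\le2592\Lambda/k$. ∎

### Application to SDCA-Perm

Shalev-Shwartz and Zhang [12] prove rates for stochastic dual coordinate ascent with independent sampling. They also propose its permuted variant, SDCA-Perm, which those theorems do not cover.

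**Corollary 5.** Consider $\min_w\frac1n\sum_i\phi_i(b_i^\top w)+\frac\lambda2|w|^2$, with $0<|b_i|\le1$ and convex $(1/\gamma)$-smooth losses $\phi_i$. SDCA-Perm with exact coordinate steps reduces the expected dual error by a factor $\varepsilon$ within
$$O\big((n+1/(\lambda\gamma))\log(1/\varepsilon)\big)$$
updates, for $0<\varepsilon\le 1/2$.

*Proof.* Up to a positive factor, the negative dual is $\frac12|\sum_i\alpha_ib_i|^2+\lambda n\sum_i\phi_i^*(-\alpha_i)$. In the variables $x_i=|b_i|\alpha_i$, it belongs to (Q) with unit columns. Our update is then exact coordinate minimization. The function is $\lambda n\gamma$-strongly convex, so Theorem 3 applies with $\kappa=\max\{1,1/(\lambda n\gamma)\}$. ∎

## 5. Proof of Theorem 1

The construction exploits one fact: the sum of a group of nonnegative variables that all start an epoch at zero cannot decrease during that epoch. Such a *blocker* group quickly fills a capacity needed by the variables that make progress. In the next epoch it is removed, but a second group fills a second capacity. Two *latch* groups record whose turn it is.

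Set
$$N=\lfloor n/5\rfloor,\qquad K=(\kappa N)^{1/3}/300.$$
If $K<10^4\kappa$, then $(n\kappa)^{1/3}=O(\kappa)$. In this case take $f=0$ and $\psi_i(x_i)=x_i^2/(2\kappa)$ on $[0,1]$, with a nonzero starting point. Each epoch multiplies the error by $(1+1/\kappa)^{-2}$, so the halving time is at least $\kappa/3$. For exact minimization at $\kappa=1$, the trivial bound of one epoch suffices.

From now on assume $K\ge10^4\kappa$, and put
$$W=2000K,\qquad \tau=\kappa/K\le10^{-4}.$$
Note that $\tau N=6.75\,W^2$.

### 5.1 The instance

Take five groups $P,Y_0,Y_1,Z_0,Z_1$, each with $N$ variables $u_i\in[0,1]$. Fix any remaining coordinates at zero. For $s\in\{0,1\}$, define
$$q=\frac KN\sum_Pu_i,\qquad y_s=\frac1{W^2}\sum_{Y_s}u_i,\qquad z_s=\frac1N\sum_{Z_s}u_i,$$
$$m_s=q+W(y_s-1),\qquad p_s=(m_s+y_{1-s}-20z_s)_+,\qquad p=p_0+p_1.$$
On the box, let
$$H=\sum_{s=0}^1\Big[\tfrac12p_s^2+\tfrac12(y_s-20z_{1-s})^2+8y_s+42z_s\Big]-50q,\qquad F=H+\sum_i\frac{L_iu_i^2}{2\kappa}.$$
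Here $L_i=\kappa K/N$ on $P$, $L_i=2/W^2$ on $Y_s$, and $L_i=1/N$ on $Z_s$. The starting point is $u=1$ on $Z_1$ and $u=0$ elsewhere.

The four squares in $H$ are the composition of a linear map with the convex 1-smooth function
$$h(w)=\tfrac12(w_1-W)_+^2+\tfrac12(w_2-W)_+^2+\tfrac12w_3^2+\tfrac12w_4^2.$$
The squared column norms of that map are $2K^2/N^2$ on $P$, $(W^2+2)/W^4$ on $Y_s$, and $800/N^2$ on $Z_s$. Each is at most $L_i$. In the variables $x_i=\sqrt{L_i}\,u_i$, the instance therefore belongs to (M) and is $1/\kappa$-strongly convex.

### 5.2 Update rules

The partial derivatives of $H$ in the aggregates are
$$H_q=p-50,$$
$$H_{y_s}=Wp_s+p_{1-s}+y_s-20z_{1-s}+8,$$
$$H_{z_s}=-20p_s+400z_s-20y_{1-s}+42.$$
An update replaces $u_i$ by the projection of $(u_i-\eta)/(1+1/\kappa)$ onto $[0,1]$. Here $\eta$ is $H_q/\kappa$, $H_{y_s}/2$ or $H_{z_s}$, according to the group. On $P$, the value before projection is $u_i+(50-p-u_i)/(\kappa+1)$.

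We use only the following consequences.

- **(P)** A variable in $P$ rises only if $p<50$, and falls only if $p>49$. It rises by at most $50/\kappa$. If $p\le48$, it rises by at least $(1-u_i)/(2\kappa)$.
- **(Y)** A variable in $Y_s$ rises only if $H_{y_s}<0$. It is set to 0 if $H_{y_s}\ge4$, and to 1 if $H_{y_s}\le-6$.
- **(Z)** A variable in $Z_s$ is set to 0 if $H_{z_s}\ge2$, and to 1 if $H_{z_s}\le-3$.

For $\kappa=1$, exact coordinate minimization obeys the same rules. Indeed, the coordinate derivative of $F$ is $L_i(\eta+u_i)$. As $u_i$ ranges over $[0,1]$, the relevant quantity $p$, $H_{y_s}$ or $H_{z_s}$ varies by at most 1, 2 or 1, respectively.

One update changes $m_s$ by at most 1. Also, $m_s$ rises only when a variable in $P$ or $Y_s$ rises. Either event requires $p_s<50$, and hence $m_s<70$. Thus at all times
$$m_s\le71,\qquad y_s\le2.\tag{11}$$

### 5.3 One epoch

Let $\{a,b\}=\{0,1\}$. Call a state *armed for $b$* if
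$$y_b=0,\qquad z_b\le0.1,\qquad z_a\ge0.9.$$
The starting point is armed for 0.

**Lemma 6.** Suppose an epoch starts armed for $b$, with $q\le K/5$. With probability at least $1-6e^{-K/8}$, it ends armed for $a$, and $q$ increases by at most 273.

*Proof.* Generate the permutation by giving the variables independent uniform arrival times in $[0,1]$. A superscript $\circ$ denotes a value at the start of the epoch. Consider the following events.

- **E1.** At most $4\tau N$ variables of $P$ arrive before $2\tau$.
- **E2.** If $y_a^\circ\ge1/2$, the variables of $Y_a$ arriving before $\tau$ carry at least a fraction $\tau/2$ of $\sum_{Y_a}u_i^\circ$.
- **E3.** At least $\tau N/2>2W^2$ variables of $Y_b$ arrive in $[\tau,2\tau)$.
- **E4.** The sum of $1-u_i^\circ$ over the variables of $P$ arriving in $[2\tau,1/20)$ is at least $N/100$.
- **E5, E6.** At most $N/10$ variables of $Z_a$, respectively $Z_b$, arrive before $1/20$.

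Each event concerns a sum of independent $[0,1]$-valued variables with mean at least $K$. In E2 the mean is at least $\tau W^2/2$, and in E4 it is at least $N/50$. Failure requires the sum to be below half its mean (E2–E4) or above twice its mean (E1, E5, E6). By Chernoff's bounds, each event fails with probability at most $e^{-K/8}$. Assume that all six hold.

Throughout the epoch, **$y_b$ is nondecreasing**, because its variables start at zero and are each visited once.

*Step 1: the old capacity is released.* Up to time $1/20$, E5 and E6 give $z_a\ge0.8$ and $z_b\le0.2$. Thus $H_{y_a}\ge4$, and every variable of $Y_a$ arriving in that period is set to zero. By E1 and (P), up to time $2\tau$ we have
$$q\le q^\circ+4\tau N\cdot\frac{50}\kappa\cdot\frac KN=q^\circ+200.$$
We also have the implication
$$y_a\le y_a(\tau)\ \text{ and }\ q\le q^\circ+273\quad\Longrightarrow\quad p_a=0.\tag{12}$$
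Indeed, if $y_a^\circ\ge1/2$, then (11) and E2 give
$$m_a\le71+273-W\tau/4=344-500\kappa\le-2.$$
Otherwise $m_a\le K-W/2\le-2$. Since $y_b\le2$, both cases give $p_a=0$. In particular, $p_a=0$ on $[\tau,2\tau]$.

*Step 2: the new capacity fills.* At some time $\sigma\in[\tau,2\tau]$ we have $m_b\ge-2$. Otherwise $p_a=p_b=0$ on that interval, so $H_{y_b}\le2-16+8=-6$. Then (Y) and E3 would force $y_b>2$, contradicting (11).

After time $\sigma$, monotonicity of $y_b$ and (11) give
$$q-q(\sigma)\le m_b-m_b(\sigma)\le73.$$
So $q\le q^\circ+273$ for the entire epoch. By (12), $p_a=0$ on $[\tau,1/20]$.

*Step 3: the new penalty becomes active.* An update made while $p_a=0$ cannot decrease $\min\{m_b,46\}$. To see this, note that $m_b$ falls only when a variable of $P$ falls. That requires $p_b>49$, hence $m_b>47$, and the fall is at most 1. It follows that $m_b(2\tau)\ge-2$.

Suppose $m_b<46$ throughout $[2\tau,1/20]$. Then $p\le48$ there. By (P) and E4, $q$ gains at least
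$$\frac KN\cdot\frac N{100}\cdot\frac1{2\kappa}=\frac1{200\tau}\ge50$$
on that interval. This gives $m_b(1/20)\ge48$, a contradiction. So $m_b$ reaches 46, and therefore $m_b(1/20)\ge46$.

*Step 4: the latches switch.* We show by induction over the remaining updates that $p_a=0$ and $m_b\ge46$ persist. These two conditions imply $p_b\ge26$, and hence
$$H_{y_a}\ge26-20+8\ge4,\qquad H_{z_b}\le-520+400+42\le-3,\qquad H_{z_a}\ge-40+42=2.$$
In particular, the next update does not increase $y_a$. So (12) preserves $p_a=0$, and Step 3 preserves $m_b\ge46$.

Consequently, every variable arriving after time $1/20$ is set to 0 if it lies in $Y_a\cup Z_a$, and to 1 if it lies in $Z_b$. By Step 1, E5 and E6, the epoch ends with $y_a=0$, $z_a\le0.1$ and $z_b\ge0.9$. ∎

### 5.4 Conclusion

Let $k=\lfloor K/1400\rfloor$ and apply Lemma 6 repeatedly. With probability at least $1-6ke^{-K/8}\ge0.9$, after $k$ epochs we have $q\le273k\le K/5$.

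Every term of $F$ other than $-50q$ is nonnegative. Hence $\min F\ge-50K$, and $F\ge-10K$ on the event above. The point with $u=1$ on $P$ and $u=0$ elsewhere shows that $\min F\le-49.5K$. The starting value of $F$ is at most 243. Therefore
$$\Delta_0\le51K,\qquad \Delta_k\ge0.9\cdot39.5K>\Delta_0/2.$$
Since the error is nonincreasing, the halving time is at least $K/1400$. Finally, $K\ge\kappa$ and $K=\Theta((n\kappa)^{1/3})$, which proves Theorem 1. ∎
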